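\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{redrule}{Reduction Rule}[section]
\newtheorem{brrule}{Branching Rule}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Tar}{\mathcal{T}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\Pack}{\mathcal{P}}
\newcommand{\Dif}{\mathcal{D}}
\newcommand{\MC}{\textsc{Maximum Coverage}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\poly}{poly}

\title{Efficient Approximation Schemes for Geometric Maximum Coverage:\\
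Keeping the Precision out of the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MC, one is given a family of sets over weighted elements and wants to select $k$ sets whose union has maximum weight. For disks in the plane, halfspaces in $\mathbb{R}^3$, and several other geometric families, local search yields a $(1-\eps)$-approximation in $n^{\poly(1/\eps)}$ time. We show that these problems have deterministic \emph{efficient} approximation schemes, with running time $2^{\poly(1/\eps)}\cdot n^{O(1)}$ for arbitrary~$k$. Our algorithm works whenever the incidence graph of sets and elements excludes a fixed graph as an induced minor. This covers disks, pseudo-disks, halfspaces in~$\mathbb{R}^3$, terrain guarding, and balls in minor-free directed graphs, as well as the corresponding hitting problems. The algorithm first reduces the maximum degree~$\Delta$ of the incidence graph to a polylogarithmic value. It then searches the $s$-swap neighborhood in a time that is polynomial in~$\Delta$ for fixed~$s$. Both steps build on an exchange argument of Komusiewicz and Morawietz from parameterized local search for \textsc{Vertex Cover}.
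\end{abstract}

\section{Introduction}
For many geometric covering and packing problems, the only known route to a polynomial-time approximation scheme (PTAS) is local search~\cite{CH12,GKKV14,MR10}. One repeatedly exchanges up to~$s$ objects of the current solution, and a separator argument shows that $s=\poly(1/\eps)$ suffices to get within a factor of~$1\pm\eps$ of the optimum. Trying all exchanges takes $n^{\Theta(s)}$ time, so the precision ends up in the exponent of the input size. One would much prefer an \emph{efficient} PTAS (EPTAS), that is, a running time of~$f(\eps)\cdot n^{O(1)}$. Often this is too much to hope for. For example, covering all given points with the fewest disks from a given family is W[1]-hard with respect to the solution size~\cite{Marx06}, and thus has no EPTAS unless $\mathrm{FPT}=\mathrm{W[1]}$.

We study the companion problem \MC, where the number~$k$ of sets is prescribed and the covered weight is to be maximized. In general, the greedy algorithm achieves the ratio~$1-1/e$~\cite{NWF78}, and this is optimal unless $\mathrm{P}=\mathrm{NP}$~\cite{Feige98}. Badanidiyuru, Kleinberg, and Lee~\cite{BKL12} obtained a $(1-\eps)$-approximation in $f(k,\eps)\cdot n^{O(1)}$ time for set systems of bounded VC-dimension, where $f$ is exponential in~$k$. They also conjectured that local search is a PTAS for halfspaces in~$\mathbb{R}^3$. Chaplick, De, Ravsky, and Spoerhase~\cite{CDRS18} proved this conjecture, along with analogous results for pseudo-disks, terrains, and further families. Their running time is~$n^{\poly(1/\eps)}$. An EPTAS is known for congruent shapes such as unit disks, where the plane can be cut along a grid~\cite{JLWZZ18}. To the best of our knowledge, it has remained open whether there is an EPTAS without such an assumption, even for disks of arbitrary radii. We answer this question positively.

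\subparagraph{Our Setting.}
Our starting point is the work of Komusiewicz and Morawietz~\cite{KM26} on local search for \textsc{Vertex Cover}. For a search radius~$s$ and a structural parameter~$\ell$, they aim at running times~$\ell^{g(s)}\cdot n^{O(1)}$, which they describe as growing \emph{mildly} in~$\ell$ and \emph{strongly} in~$s$. The main obstacle is that a good swap may consist of several parts that are far from each other. They overcome it by computing a best connected swap of each kind and observing that \emph{an optimal swap either touches this connected swap or can be modified to contain it}.

A mild dependence on~$\ell$ is exactly what an EPTAS needs. If $\ell$ is polylogarithmic in~$n$, then $\ell^{g(s)}$ is at most~$f(s)\cdot n$, whereas a bound such as~$2^{\ell\cdot s}$ would be superpolynomial. We take for~$\ell$ the maximum degree of the \emph{incidence graph}, the bipartite graph that joins each set to its elements. In geometric instances this degree is unbounded, so it has to be reduced first. For this, we apply the same exchange argument to all $k$ sets of an optimal solution at once.

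\subparagraph{Our Results.}
Our main result needs no geometric representation of the input.

\begin{theorem}\label{thm:main}
For every graph~$H$ there is a constant~$c_H$ such that the following holds. Given~$\eps\in(0,1/2]$ and an instance~$I$ of \MC{} whose incidence graph does not contain~$H$ as an induced minor, one can deterministically compute a $(1-\eps)$-approximate solution in $2^{O(\eps^{-c_H})}\cdot |I|^{O(1)}$ time. The degree of the polynomial depends neither on~$\eps$ nor on~$H$.
\end{theorem}

\begin{corollary}\label{cor:geo}
\MC{} has a deterministic EPTAS with running time $2^{\poly(1/\eps)}\cdot|I|^{O(1)}$ in each of the following cases, and also when the roles of elements and sets are exchanged:
\begin{enumerate}
\item points and halfspaces in~$\mathbb{R}^3$, and in particular points and disks in the plane;
\item two families of non-piercing regions in the plane, where a region covers the regions of the other family that it intersects, and in particular points and pseudo-disks;
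\item points and guards on a $1.5$-dimensional terrain;
\item vertices and balls of arbitrary radii in a directed graph with nonnegative arc lengths whose underlying graph is $K_t$-minor-free, for fixed~$t$.
\end{enumerate}
\end{corollary}

Table~\ref{tab} compares this with earlier work. Under the Exponential Time Hypothesis (ETH), the factor~$2^{\poly(1/\eps)}$ is optimal up to the degree of the polynomial (Proposition~\ref{prop:eth}).

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\hline
 & Instances & Ratio & Running time\\
\hline
\cite{NWF78} & all & $1-1/e$ & $n^{O(1)}$\\
\cite{BKL12} & bounded VC-dimension & $1-\eps$ & $f(k,\eps)\cdot n^{O(1)}$\\
\cite{JLWZZ18} & translates of one shape, such as unit disks & $1-\eps$ & $f(\eps)\cdot n^{O(1)}$\\
\cite{CDRS18} & disks, halfspaces in $\mathbb{R}^3$, terrains, and others & $1-\eps$ & $n^{\poly(1/\eps)}$\\
Theorem~\ref{thm:main} & incidence graph excludes an induced minor & $1-\eps$ & $2^{\poly(1/\eps)}\cdot n^{O(1)}$\\
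\hline
\end{tabular}
\caption{Approximation algorithms for \MC.}\label{tab}
\end{table}

The proof has three parts. In Section~\ref{sec:ls}, we find a best $s$-swap in $(s\Delta)^{O(s)}\cdot |I|^{O(1)}$ time, where $\Delta$ is the maximum degree. This is an adaptation of the branching rules of~\cite{KM26}. In Section~\ref{sec:reduce}, which is the main new step, we reduce~$\Delta$ to~$(\eps^{-1}\log n)^{O(1/\eps)}$ at a small loss. In Section~\ref{sec:sep}, we show that a radius~$s=\poly(1/\eps)$ suffices. This follows the pattern of~\cite{CDRS18,MR10}, but works with separators of the incidence graph in place of a planar exchange graph.

Two further works are close to ours. Combining greedy choices with a bound on the number of traces goes back to Badanidiyuru et al.~\cite{BKL12}; we need a form of this idea whose output is near-linear in~$k$. Running local search on parts of polylogarithmic size is an idea of Cohen-Addad, Pilipczuk, and Pilipczuk~\cite{CPP19}, who obtain a bicriteria EPTAS for planar \textsc{$k$-Median}. Their reduction rounds distances by a factor of~$1+\eps$. This is not available for coverage, where a point lies either inside or outside a disk.

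\section{Preliminaries}
We write $A\oplus B$ for the symmetric difference of $A$ and~$B$.

\subparagraph{Graph Notation.}
For a vertex set~$X$ of a graph, $N[X]$ consists of~$X$ and all neighbors of vertices of~$X$. A graph~$G$ contains~$H$ as an \emph{induced minor} if there are disjoint nonempty connected vertex sets~$X_v$, $v\in V(H)$, called \emph{branch sets}, such that $G$ has an edge between $X_u$ and~$X_v$ if and only if $uv\in E(H)$. We fix~$H$ and assume $h:=|V(H)|\ge 3$. Constants in $O$-notation may depend on~$H$, except for the exponent in~$|I|^{O(1)}$. We use three known results.

\begin{theorem}[Mader~\cite{Mader67}]\label{thm:mader}
There is a constant~$\eta\ge 1$, depending only on~$h$, such that every $K_h$-minor-free graph with $x$ vertices has at most~$\eta x$ edges.
\end{theorem}

\begin{theorem}[Sauer--Shelah lemma~\cite{Sauer72}]\label{thm:sauer}
Consider a family of subsets of an $x$-element set. If there is no $h$-element set~$X$ such that every subset of~$X$ is the intersection of~$X$ with a member of the family, then the family has at most $(x+1)^{h-1}$ distinct members.
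\end{theorem}

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL24}]\label{thm:kl}
Every graph with $x$ vertices and $m$ edges that does not contain~$H$ as an induced minor has a set of $O(\sqrt m)$ vertices whose removal leaves only components with at most~$2x/3$ vertices.
\end{theorem}

\subparagraph{Maximum Coverage Local Search.}
We consider the following problem.
\begin{quote}
\MC\\
\textbf{Input:} A finite set~$U$, weights $w\colon U\to\mathbb{Q}_{\ge0}$, a family~$\F$ of subsets of~$U$, and an integer~$k\ge1$.\\
\textbf{Task:} Find $\Sol\subseteq\F$ with $|\Sol|\le k$ that maximizes $\cov(\Sol):=w(\bigcup\Sol)$.
\end{quote}
Here, $w(X):=\sum_{e\in X}w(e)$. We write~$\opt(I)$ for the optimal value of an instance~$I$ and $|I|$ for its encoding length. The members of~$\F$ are named objects, so two of them may contain the same elements. Deleting sets or elements yields an induced subgraph of the incidence graph. Hence, this preserves the exclusion of~$H$.

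A \emph{swap} for~$\Sol$ is a family~$W\subseteq\F$, and its \emph{improvement} is $\delta(W):=\cov(\Sol\oplus W)-\cov(\Sol)$. Its \emph{type} is the pair $(|W\cap\Sol|,|W\setminus\Sol|)$, and $W$ is \emph{balanced} if the two entries are equal. An \emph{$s$-swap} is a swap of size at most~$s$.
\begin{quote}
\textsc{Gap LS Maximum Coverage}\\
\textbf{Input:} An instance of \MC, a solution~$\Sol$, an integer~$s$, and a number~$d$.\\
\textbf{Task:} Find a balanced $s$-swap~$W$ with $\delta(W)>d$, or report that none exists.
\end{quote}

From now on, $1/\eps\ge2$ is an integer, $n\ge3$ is the number of vertices of the original incidence graph, and
\[\ell:=(\ln n)/\eps .\]
Thus, $\ell\ge1/\eps\ge2$. Since $n=e^{\ln n}\ge(\ln n)^x/x!$, we have the following bound.

\begin{observation}\label{obs:mild}
For every integer $x\ge1$, we have $\ell^x\le(x/\eps)^x\cdot n$.
\end{observation}

\section{Basic Observations and Lower Bounds}
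We first remove the sets that are much heavier than an average set of an optimal solution. We then bound the number of ways in which light sets can intersect a given part of~$U$. We end the section with a running time lower bound.

\subparagraph{Normalized Instances.}
\begin{definition}
An instance~$I$ is \emph{normalized} if $\opt(I)\le k$ and $w(F)\le1/\eps$ for every~$F\in\F$.
\end{definition}

The greedy algorithm computes a value~$g$ with $g\le\opt(I)\le2g$~\cite{NWF78}. If $g=0$, every solution is optimal. Otherwise, we scale the weights so that $2g=k$, which gives
\begin{equation}\label{eq:scale}
k/2\le\opt(I)\le k.
\end{equation}
We then apply the following rule exhaustively, starting with $\Hub=\emptyset$.

\begin{redrule}\label{rr:heavy}
If some $F\in\F$ has $w(F)>1/\eps$, then add~$F$ to~$\Hub$, and delete~$F$ and all of its elements from the instance. The value of~$k$ is not changed.
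\end{redrule}

\begin{lemma}\label{lem:normal}
The resulting instance~$I'$ is normalized, $|\Hub|\le\eps k$, and $\opt(I')\ge\opt(I)-\cov(\Hub)$.
\end{lemma}
\begin{proof}
For $1\le p\le\min(k,|\Hub|)$, the first~$p$ sets of~$\Hub$ form a solution of value more than~$p/\eps$. By~\eqref{eq:scale}, $p<\eps k$. In particular $p\neq k$, so $|\Hub|\le\eps k$. The deleted elements have total weight~$\cov(\Hub)$, and deletions do not increase the optimum. This gives the other claims.
\end{proof}

\subparagraph{Counting Traces.}
The next lemma applies to either side of the incidence graph. Its proof is the sampling argument of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:traces}
Let $G$ be a bipartite graph with sides $A$ and~$B$ that does not contain~$H$ as an induced minor. Let $X\subseteq A$ and~$D\ge2$. Among the \emph{traces} $N(b)\cap X$, $b\in B$, there are at most $1+O(|X|\cdot D^{h-1})$ distinct sets of size at most~$D$.
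\end{lemma}
\begin{proof}
For $Z\subseteq A$, let $\Del(Z)$ be the graph on~$Z$ in which $x$ and~$y$ are adjacent if $N(b)\cap Z=\{x,y\}$ for some~$b\in B$. Choose one such~$b$ for each edge. Together with~$Z$, these vertices induce the graph obtained from~$\Del(Z)$ by subdividing each edge once.

Suppose that $\Del(Z)$ has a $K_h$-minor. Keep its branch sets, the subdivision vertices inside them, and, for each edge of~$H$, one subdivision vertex between the two corresponding branch sets. This shows that $H$ is an induced minor of~$G$, a contradiction. Hence, $\Del(Z)$ is $K_h$-minor-free for every~$Z$. In particular, $\Del(Z)$ is not complete when $|Z|=h$, so Theorem~\ref{thm:sauer} applies to the traces on any subset of~$A$.

Let $\Gamma$ be the graph on~$X$ in which two vertices are adjacent if they lie in a common trace of size at most~$D$. Fix $X'\subseteq X$, and put each vertex of~$X'$ into~$Z$ independently with probability~$1/D$. An edge of~$\Gamma[X']$ becomes an edge of~$\Del(Z)$ with probability at least $D^{-2}(1-1/D)^{D-2}\ge1/(3D^2)$. By Theorem~\ref{thm:mader}, the expected number of edges of~$\Del(Z)$ is at most~$\eta|X'|/D$. Thus, $\Gamma[X']$ has at most $3\eta D|X'|$ edges.

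Since this holds for every~$X'$, we can order~$X$ so that each vertex has at most~$6\eta D$ later neighbors in~$\Gamma$. A nonempty trace of size at most~$D$ consists of its first vertex~$x$ and a trace on the later neighbors of~$x$. By Theorem~\ref{thm:sauer}, there are at most $(6\eta D+1)^{h-1}$ possibilities for each~$x$.
\end{proof}

For $Y\subseteq U$ and $F,F'\in\F$, let $\dist_Y(F,F'):=w((F\oplus F')\cap Y)$. This function satisfies the triangle inequality. A \emph{$Y$-packing} is a family $\Pack\subseteq\F$ such that $\dist_Y(F,F')>\eps$ for all distinct $F,F'\in\Pack$. We need a weak form of the shallow packing lemma~\cite{DEG16,Mustafa16}. Since we can afford logarithmic factors, it has a short proof.

\begin{lemma}\label{lem:packing}
In a normalized instance whose incidence graph excludes~$H$, every $Y$-packing~$\Pack$ has size at most $2+w(Y)\cdot\ell^{O(1)}$.
\end{lemma}
\begin{proof}
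Put each $e\in Y$ into~$X$ independently with probability $1-\exp(-3\ell w(e))\le3\ell w(e)$. Each of the following three events fails with probability at most~$1/4$.
\begin{itemize}
\item The members of~$\Pack$ have pairwise distinct traces on~$X$. Indeed, a fixed pair has equal traces with probability at most $\exp(-3\ell\eps)=n^{-3}$, and there are at most~$n^2/2$ pairs.
\item We have $|X|\le12\ell w(Y)$. This follows from Markov's inequality.
\item At least half of the members $F\in\Pack$ satisfy $|F\cap X|\le24\ell/\eps$. Indeed, the expectation of~$|F\cap X|$ is at most~$3\ell/\eps$, so each member violates the bound with probability at most~$1/8$. Now apply Markov's inequality to the number of violating members.
\end{itemize}
Fix an outcome in which all three events occur. Lemma~\ref{lem:traces} with $D=24\ell/\eps\le24\ell^2$ gives $|\Pack|/2\le1+w(Y)\cdot\ell^{O(1)}$.
\end{proof}

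\subparagraph{Lower Bounds.}
\begin{proposition}\label{prop:eth}
Unless the ETH fails, \MC{} for vertices and balls in planar graphs has no $(1-\eps)$-approximation with running time $2^{o(1/\sqrt\eps)}\cdot|I|^{O(1)}$.
\end{proposition}
\begin{proof}
Given a planar graph with $x$ vertices, use its vertices as unit-weight elements and its closed neighborhoods as sets. For $\eps=1/(x+1)$, we have $(1-\eps)x>x-1$. Hence, the approximation decides whether there is a dominating set of size~$k$. Under the ETH, this cannot be done in $2^{o(\sqrt x)}$ time~\cite{C+15}.
\end{proof}

\section{Parameterizing Gap Local Search by Maximum Degree}\label{sec:ls}
In this section, the incidence graph is arbitrary and $\Delta\ge2$ bounds its maximum degree.

\begin{theorem}\label{thm:ls}
\textsc{Gap LS Maximum Coverage} can be solved in $(s\Delta)^{O(s)}\cdot|I|^{O(1)}$ time.
\end{theorem}

The \emph{conflict graph} has vertex set~$\F$, and two sets are adjacent if they share an element. Its maximum degree is at most~$\Delta^2$. In this section, neighborhoods and components refer to the conflict graph. If two disjoint swaps $W$ and~$W'$ have no edge between them, then no element is affected by both, and so
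\begin{equation}\label{eq:add}
\delta(W\cup W')=\delta(W)+\delta(W').
\end{equation}
The components of a balanced swap need not be balanced. Therefore, it is not enough to enumerate connected swaps.

We solve the following subproblems~$(R,t)$, always for the same solution~$\Sol$: given $R\subseteq\F$ and a type~$t$, find a swap $W\subseteq R$ of type~$t$ with maximum improvement, or report that $R$ contains no swap of this type. For $t=(0,0)$, the answer is the empty swap. Otherwise, consider each nonzero type~$t'\le t$, where types are compared entrywise. Let $W_{t'}$ be a connected swap in~$R$ of type~$t'$ with maximum improvement, if there is one. These swaps are the analog of the swap families of~\cite{KM26}. Let $M$ be the union of the sets~$N[W_{t'}]$.

\begin{proposition}\label{prop:exchange}
If $t\neq(0,0)$ and $R$ contains a swap of type~$t$, then some optimal swap for~$(R,t)$ intersects~$M$.
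\end{proposition}
\begin{proof}
Let $W$ be an optimal swap that is disjoint from~$M$. Let $C$ be a component of~$W$, and let $t'$ be its type. Then $W_{t'}$ exists and $\delta(W_{t'})\ge\delta(C)$. Since $W$ avoids~$N[W_{t'}]$, the swap $(W\setminus C)\cup W_{t'}$ has type~$t$. By~\eqref{eq:add}, its improvement is at least~$\delta(W)$. It is thus optimal, and it intersects~$M$.
\end{proof}

\begin{brrule}\label{br}
For each connected swap $C\subseteq R$ that intersects~$M$ and has a type~$t_C\le t$, solve the subproblem $(R\setminus N[C],\,t-t_C)$ and add~$C$ to its answer, if there is one. Return a best swap among these.
\end{brrule}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
We solve $(\F,(a,a))$ for each $a\le s/2$ by applying Branching Rule~\ref{br} recursively. Every returned swap has the required type. Conversely, by Proposition~\ref{prop:exchange}, some optimal swap~$W$ has a component~$C$ that intersects~$M$. Then $W\setminus C\subseteq R\setminus N[C]$. By~\eqref{eq:add} and induction, the branch for~$C$ returns an optimal swap.

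It remains to bound the running time. A connected swap of size~$i$ is the vertex set of a walk of length~$2(i-1)$ that starts at any prescribed member. Hence, each set lies in at most~$\Delta^{4(i-1)}$ connected swaps of size~$i$. Consequently, all connected $s$-swaps, and with them~$M$, can be computed in $\Delta^{O(s)}\cdot|I|^{O(1)}$ time.

We have $|M|\le(s+1)^2\cdot s\cdot(\Delta^2+1)$. With $x:=(s+1)^3\Delta^4$, the rule thus creates at most~$x^i$ branches with~$|C|=i$. Let $T(j)$ be the maximum size of the search tree when the entries of~$t$ sum to~$j$. Then $T(0)=1$ and $T(j)\le1+\sum_{i=1}^jx^i\,T(j-i)$. Induction gives $T(j)\le(3x)^j$.
\end{proof}

\section{Reducing the Maximum Degree}\label{sec:reduce}
We now show how to obtain an instance to which Theorem~\ref{thm:ls} can be applied efficiently.

\begin{theorem}\label{thm:reduce}
Let $I$ be a normalized instance whose incidence graph excludes~$H$. In $(|I|/\eps)^{O(1)}$ time, with an absolute constant in the exponent, one can compute a normalized instance~$I^*$ with the same~$k$ such that
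\begin{enumerate}
\item the incidence graph of~$I^*$ is an induced subgraph of that of~$I$, and its maximum degree is~$\ell^{O(1/\eps)}$,
\item $\opt(I^*)\ge\opt(I)-5\eps k$, and
\item every family of sets of~$I^*$ covers at least as much weight in~$I$ as in~$I^*$.
\end{enumerate}
\end{theorem}

The difficulty is that $w(U)$ may be far larger than~$\opt(I)$. We therefore cannot simply discard the elements of high degree: they may form a tiny fraction of~$U$ and still carry the whole optimum. We first reduce the number of sets, which makes such a counting argument possible.

\subsection{Reducing the Number of Sets}
The idea is the one behind Proposition~\ref{prop:exchange}. Suppose that we keep track of a set~$Y$ of elements. Among the sets that look alike on~$Y$, we pick one that covers the most weight outside~$Y$. An optimal solution can switch to the picked sets, unless it already covers much of the weight that these sets add. Branching on this overlap is too expensive for $k$ sets. Instead, we add the picked sets to~$Y$ and repeat. The optimum can have a large overlap in only few of the repetitions.

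Formally, we start with $Y=\emptyset$ and $\F^*=\emptyset$ and perform rounds $i=0,\dots,1/\eps-1$. Let $Y_i$ be the value of~$Y$ at the start of round~$i$, and let $Y_{1/\eps}$ be its final value. Round~$i$ has three steps.
\begin{enumerate}
\item Greedily compute an inclusion-maximal $Y_i$-packing~$\Pack_i$. Assign each $F\in\F$ to a closest member of~$\Pack_i$ with respect to~$\dist_{Y_i}$. This partitions~$\F$ into $|\Pack_i|$ \emph{classes}. By maximality, two sets of the same class have distance at most~$2\eps$.
\item Form a list whose \emph{entries} are the classes, followed by $k$ copies of the whole family~$\F$.
\item For each entry in turn, \emph{pick} a set~$F$ of the entry that maximizes~$w(F\setminus Y)$ for the current~$Y$. Call $F\setminus Y$ the \emph{fresh part} of the entry. Then add~$F$ to~$\F^*$ and replace~$Y$ by~$Y\cup F$.
\end{enumerate}
We may assume $k\le|\F|$, since otherwise taking all sets is optimal. Thus, the procedure runs in polynomial time.

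\begin{proposition}\label{prop:size}
We have $|\F^*|\le k\cdot\ell^{O(1/\eps)}$.
\end{proposition}
\begin{proof}
Let $p_i$ be the total number of picks before round~$i$, so $p_0=0$. Every set has weight at most~$1/\eps$, and hence $w(Y_i)\le p_i/\eps$. By Lemma~\ref{lem:packing}, round~$i$ makes at most $k+2+p_i\cdot\ell^{O(1)}$ picks. Thus, $p_{i+1}+k\le(p_i+k)\cdot\ell^{O(1)}$, where the constant does not depend on~$i$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:value}
There is a family $\Tar^*\subseteq\F^*$ with $|\Tar^*|\le k$ and $\cov(\Tar^*)\ge\opt(I)-3\eps k$.
\end{proposition}
\begin{proof}
Let $\Tar$ be an optimal solution and let $C:=\bigcup\Tar$. The $1/\eps$ sets $Y_{i+1}\setminus Y_i$ are pairwise disjoint and $w(C)\le k$. Hence, there is a round~$i$ with
\begin{equation}\label{eq:layer}
w\bigl(C\cap(Y_{i+1}\setminus Y_i)\bigr)\le\eps k.
\end{equation}
We give each $T\in\Tar$ its own entry of the list of round~$i$. For each class that contains members of~$\Tar$, one of these members receives the class. The other members of~$\Tar$ receive distinct copies of~$\F$. Let $\Tar^*$ consist of the sets picked for these entries. Then $|\Tar^*|\le k$.

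First, consider the elements of~$Y_i$. For each $T\in\Tar$, the set~$F$ picked for the class of~$T$ belongs to~$\Tar^*$, whether or not $T$ is the member that received this class. It satisfies $w((T\setminus F)\cap Y_i)\le2\eps$. Hence, $\Tar^*$ covers weight at least $w(C\cap Y_i)-2\eps k$ inside~$Y_i$.

Second, consider the elements outside~$Y_i$. Each $T\in\Tar$ belongs to its entry, and $Y\subseteq Y_{i+1}$ held when this entry was processed. By the choice of the picked set, the fresh part of the entry has weight at least~$w(T\setminus Y_{i+1})$. The fresh parts of distinct entries are disjoint from each other and from~$Y_i$. Hence, outside~$Y_i$, the family~$\Tar^*$ covers weight at least
\[\sum_{T\in\Tar}w(T\setminus Y_{i+1})\ge w(C\setminus Y_{i+1}).\]
Adding the two bounds and using~\eqref{eq:layer} gives $\cov(\Tar^*)\ge w(C)-3\eps k$.
\end{proof}

\subsection{Reducing the Number of Elements}
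We delete all sets outside~$\F^*$ and let $m:=|\F^*|$. We then apply the following three rules in the given order.

\begin{redrule}\label{rr:deep}
Delete all elements that lie in more than $D:=m/(\eps^2k)$ sets.
\end{redrule}
\begin{redrule}\label{rr:twins}
As long as two elements lie in exactly the same sets, delete one of them and add its weight to the other.
\end{redrule}
\begin{redrule}\label{rr:light}
Let $q$ be the current number of elements. Delete all elements of weight less than~$\eps k/q$.
\end{redrule}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Let $I^*$ be the resulting instance. No step increases the weight covered by any family of sets. Hence, $I^*$ is normalized and the third claim holds.

The weights of the sets in~$\F^*$ sum to at most~$m/\eps$. Thus, Reduction Rule~\ref{rr:deep} deletes weight at most $m/(\eps D)=\eps k$. Reduction Rule~\ref{rr:twins} does not change the value of any solution, and Reduction Rule~\ref{rr:light} deletes weight at most~$\eps k$. Together with Proposition~\ref{prop:value}, this proves the second claim.

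For the first claim, all steps only delete vertices of the incidence graph. Every remaining element has degree at most~$D$, and $D\le\ell^{O(1/\eps)}$ by Proposition~\ref{prop:size}. After Reduction Rule~\ref{rr:twins}, distinct elements have distinct neighborhoods in~$\F^*$. Lemma~\ref{lem:traces} with $X=\F^*$ therefore gives
\[q\le1+O\bigl(m\cdot\max(D,2)^{h-1}\bigr)\le k\cdot\ell^{O(1/\eps)}.\]
Finally, every set has weight at most~$1/\eps$ and every remaining element has weight at least~$\eps k/q$. So every set has at most $q/(\eps^2k)\le\ell^{O(1/\eps)}$ elements.
\end{proof}

\section{Using Separators}\label{sec:sep}
It remains to show that a small search radius suffices. It is essential that this radius depends only on $\eps$ and~$H$, and not on the degree bound of Theorem~\ref{thm:reduce}. We achieve this by applying the separator theorem only to the sets of two solutions.

\begin{theorem}\label{thm:local}
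There is a number $s=\eps^{-O(1)}$ with the following property. Let $I$ be a normalized instance whose incidence graph excludes~$H$, and let $\Sol$ be a solution with exactly $k$ sets. If no balanced $s$-swap has improvement more than~$\eps$, then $\cov(\Sol)\ge\opt(I)-4\eps k$.
\end{theorem}

Let $\Tar$ be an optimal solution with exactly $k$ sets, and let $\Dif:=\Sol\oplus\Tar$. We first cut~$\Dif$ into small pieces that interact only on little weight.

\begin{lemma}\label{lem:pieces}
For some integer $r=\eps^{-O(1)}$ that depends only on $\eps$ and~$H$, there are a partition of~$\Dif$ into \emph{pieces} of size at most~$r$ and a set of \emph{spoiled} elements of total weight at most~$3\eps k$ such that, for every element~$e$ that is not spoiled, all sets of~$\Dif$ containing~$e$ lie in one piece.
\end{lemma}
\begin{proof}
Call an element \emph{deep} if it lies in more than~$1/\eps^2$ sets of~$\Dif$. The weights of the sets of~$\Dif$ sum to at most~$2k/\eps$, so the deep elements have total weight at most~$2\eps k$.

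Consider the elements that lie in some set of~$\Dif$ and are not deep. Group them by their neighborhood in~$\Dif$, and choose one representative from each group. A group is contained in a single set and thus has weight at most~$1/\eps$. Let $G$ be the subgraph of the incidence graph induced by~$\Dif$ and the representatives. By Lemma~\ref{lem:traces}, $G$ has $O(k\eps^{-2h})$ vertices.

Each representative has degree at most~$1/\eps^2$ in~$G$. Hence, an induced subgraph with $x$ vertices has at most~$x/\eps^2$ edges, and Theorem~\ref{thm:kl} gives it a separator of size~$O(\sqrt x/\eps)$. Starting with~$G$, we remove such a separator from every component with more than~$r$ vertices until no such component is left. Let $Z$ be the set of removed vertices.

When a component with $x$ vertices is split, we charge $O(1/(\eps\sqrt x))$ to each of its vertices. The sizes of the components in which a fixed vertex is charged exceed~$r$ and decrease by a factor of at least~$3/2$ each time. Its total charge is therefore~$O(1/(\eps\sqrt r))$, and $|Z|=O(k\eps^{-2h-1}/\sqrt r)$. We choose $r=O(\eps^{-4h-6})$ large enough that $|Z|\le\eps^2k$.

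The sets of~$\Dif$ in one component of~$G-Z$ form a piece, and each set in~$Z$ forms a piece of its own. An element is spoiled if it is deep, lies in a set of~$Z$, or has its representative in~$Z$. The spoiled weight is at most $2\eps k+|Z|/\eps\le3\eps k$. For any other element, all sets of~$\Dif$ containing it are adjacent to its representative in~$G-Z$, so they lie in one piece.
\end{proof}

A piece need not be balanced. As in~\cite{CDRS18}, we combine several pieces into one swap.

\begin{lemma}\label{lem:group}
Every finite multiset of integers from~$[-r,r]$ with sum zero can be partitioned into multisets of size at most~$2r+1$ with sum zero.
\end{lemma}
\begin{proof}
Take the numbers one at a time. If the sum so far is positive, take a negative number next, and otherwise take a nonnegative one. This is possible while numbers remain, because the total is zero. All partial sums lie in~$[-r,r]$. If there are more than $2r+1$ numbers, then two of the first $2r+2$ partial sums, including the empty one, are equal. The numbers between them form a nonempty multiset of size at most $2r+1$ with sum zero. Remove it and repeat.
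\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $s:=r(2r+1)$. For each piece~$P$ from Lemma~\ref{lem:pieces}, consider the number $|P\setminus\Sol|-|P\cap\Sol|$. These numbers sum to $|\Tar|-|\Sol|=0$. By Lemma~\ref{lem:group}, we can partition~$\Dif$ into nonempty balanced $s$-swaps $W_1,\dots,W_p$, each of which is a union of pieces. Each has at least two members, so $p\le k$.

We bound the contribution of an element~$e$ to $\sum_j\delta(W_j)$.
\begin{itemize}
\item Suppose that $\Sol$ does not cover~$e$. Then no swap loses~$e$. If $\Tar$ covers~$e$, then at least one swap gains it.
\item Suppose that $\Sol$ covers~$e$. A swap loses~$e$ only if it contains all sets of~$\Sol$ that contain~$e$. Since the swaps are disjoint, at most one of them loses~$e$.
\item Suppose that both solutions cover~$e$ and that $e$ is not spoiled. If a set of $\Sol\cap\Tar$ contains~$e$, then no swap loses~$e$. Otherwise, all sets of $\Sol\cup\Tar$ containing~$e$ lie in one piece. The only swap that removes some of them also adds one of them, so again no swap loses~$e$.
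\end{itemize}
Summing over all elements yields
\[\eps k\ge\sum_{j=1}^p\delta(W_j)\ge\cov(\Tar)-\cov(\Sol)-3\eps k.\qedhere\]
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\ge|\F|$, we return all sets. Otherwise, we scale the weights so that~\eqref{eq:scale} holds and compute $\Hub$ and~$I'$ by Reduction Rule~\ref{rr:heavy}. We then apply Theorem~\ref{thm:reduce} to~$I'$ and obtain~$I^*$. If $I'$ or~$I^*$ has at most $k$ sets, we let $\Sol$ consist of all of them. Otherwise, we start with any $k$ sets of~$I^*$ and apply balanced $s$-swaps with improvement more than~$\eps$ as long as possible, with $s$ as in Theorem~\ref{thm:local}. Let $\Sol$ be the result.

By Lemma~\ref{lem:normal} and Theorems~\ref{thm:reduce} and~\ref{thm:local}, the weight that $\Hub\cup\Sol$ covers in~$I$ is at least
\[\cov(\Hub)+\opt(I')-9\eps k\ge\opt(I)-9\eps k\ge(1-18\eps)\opt(I).\]
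This family has at most $(1+\eps)k$ sets. Assign each covered element to one set of the family containing it, and return the $k$ sets with the largest assigned weight, or all sets if there are fewer. They cover at least a $1/(1+\eps)$ fraction of the weight, which is at least $(1-19\eps)\opt(I)$. Running the algorithm with $1/\lceil19/\eps\rceil$ in place of~$\eps$ gives the claimed ratio.

Since $\opt(I^*)\le k$, at most $k/\eps$ swaps are applied. By Theorem~\ref{thm:ls} with $\Delta=\ell^{O(1/\eps)}$, each search takes $\ell^{O(s/\eps)}\cdot|I|^{O(1)}$ time. By Observation~\ref{obs:mild} and $s=\eps^{-O(1)}$, the first factor is at most $2^{\eps^{-O(1)}}\cdot n$.
\end{proof}

\section{Using Geometric Representations}
Finally, we show that the incidence graphs in Corollary~\ref{cor:geo} exclude an induced minor. We use one criterion for all cases. It is a variant of Lee's observation that region intersection graphs exclude a subdivided clique as an induced minor~\cite{Lee17}.

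\begin{definition}
A bipartite graph with sides $A$ and~$B$ is \emph{$t$-representable} if there are a $K_t$-minor-free graph~$\Gamma$ and, for each non-isolated $b\in B$, a nonempty connected vertex set~$R_b$ of~$\Gamma$, such that $R_b\cap R_{b'}\ne\emptyset$ if and only if $b$ and~$b'$ have a common neighbor.
\end{definition}

For $t\ge3$, let $H_t$ be obtained from~$K_t$ by replacing each edge with a path of length nine.

\begin{lemma}\label{lem:criterion}
If every induced subgraph of a bipartite graph~$G$ is $t$-representable, then $G$ does not contain~$H_t$ as an induced minor.
\end{lemma}
\begin{proof}
Suppose that there are branch sets~$X_v$, $v\in V(H_t)$. We delete all other vertices of~$G$ and take a representation of the remaining graph, which has no isolated vertices. Let $R_v$ be the union of the sets~$R_b$ with $b\in B\cap N[X_v]$.

Any two vertices of $B\cap N[X_v]$ are linked by a sequence of such vertices in which consecutive ones have a common neighbor. Hence, $R_v$ is connected. If $uv\in E(H_t)$, then an edge between $X_u$ and~$X_v$ has an endpoint in~$B$, and so $R_u\cap R_v\neq\emptyset$. Conversely, if $R_u\cap R_v\ne\emptyset$, then $X_u$ and~$X_v$ have distance at most four, and so do $u$ and~$v$ in~$H_t$.

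For a vertex~$i$ of~$K_t$, let $Q_i$ be the union of the sets~$R_v$ for all $v$ at distance at most two from~$i$. For an edge~$ij$ of~$K_t$, let $P_{ij}$ be the union of the sets~$R_v$ for the four middle vertices~$v$ of the corresponding path. All these sets are connected, and $P_{ij}$ intersects $Q_i$ and~$Q_j$. Every other pair of them is disjoint, because the vertices of~$H_t$ involved have distance at least five. The sets~$Q_i$, together with a shortest $Q_i$--$Q_j$ path inside each~$P_{ij}$, yield a $K_t$-minor of~$\Gamma$, a contradiction.
\end{proof}

For $t=5$, we may use finitely many connected polygons or unions of circular arcs in the plane or on the sphere as the sets~$R_b$. A sufficiently fine subdivision of their arrangement provides the planar graph~$\Gamma$.

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
Exchanging elements and sets does not change the incidence graph. By Theorem~\ref{thm:main}, it suffices to exclude one induced minor in each case. Every case is closed under deleting vertices of the incidence graph, so one representation per instance suffices for Lemma~\ref{lem:criterion}. In all constructions below, two vertices of~$B$ with a common neighbor clearly have intersecting sets, so we only verify the converse.

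\subparagraph{Halfspaces.}
Let $A$ be the points and $B$ the halfspaces. Assume first that some point of~$\mathbb{R}^3$, which we take as the origin, lies in no halfspace of~$B$. Let $R_b$ be the radial projection of the convex hull of~$A\cap b$ to the unit sphere. Suppose that $R_b$ and~$R_{b'}$ intersect. Up to symmetry, there are a point~$x$ in the hull for~$b$ and a number $\lambda\ge1$ such that $\lambda x$ lies in the hull for~$b'$. Since $b$ contains~$x$ but not the origin, it contains~$\lambda x$. The complement of~$b$ is convex, so $b$ contains a point of~$A\cap b'$. Hence, such instances exclude~$H_5$.

General instances exclude the disjoint union of $H_5$ and~$K_2$. Indeed, one of the two branch sets of~$K_2$ contains a point of~$A$, and this point lies in no halfspace of the branch sets of~$H_5$. Disks in the plane become halfspaces under the lifting $(x,y)\mapsto(x,y,x^2+y^2)$.

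\subparagraph{Non-Piercing Regions.}
A family of regions is non-piercing if the difference of any two members is connected. Pseudo-disks have this property, and so do points when viewed as tiny disjoint disks. Raman and Ray~\cite{RR20} proved the following for two finite non-piercing families $A$ and~$B$ in general position: there is a planar graph on~$A$ in which, for each $b\in B$, the members of~$A$ that intersect~$b$ induce a connected subgraph. Taking these subgraphs as the sets~$R_b$ gives a $5$-representation.

\subparagraph{Terrains.}
Let $A$ be the points and $B$ the guards, and identify each with its position on the horizontal axis. Visibility on a terrain satisfies the order claim~\cite{BKM07}: if $x_1<x_2<x_3<x_4$, $x_1$ sees~$x_3$, and $x_2$ sees~$x_4$, then $x_1$ sees~$x_4$. We use a two-page drawing similar to that of Gibson et al.~\cite{GKKV14}. Let $R_b$ consist of~$b$ and one semicircle from~$b$ to each other position of a point $a\in A$ that $b$ sees. It is drawn above the axis if $a>b$ and below the axis if $a<b$.

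Suppose that $R_b$ and~$R_{b'}$ meet on the axis. Then the guards have the same position, or they meet at a point of~$A$ that both see, since a guard sees its own position. Either way, they have a common neighbor. Otherwise, two semicircles cross, say above the axis. Their endpoints then satisfy $b<b'<a<a'$ up to renaming, where $b$ sees~$a$ and $b'$ sees~$a'$. By the order claim, both guards see~$a'$. The case below the axis is symmetric. Thus, we have a $5$-representation.

\subparagraph{Balls.}
Let $d$ denote the directed distance, and let $A$ be a set of vertices. A ball $b\in B$ with center~$c$ and radius~$\rho$ contains the vertices $a\in A$ with $d(c,a)\le\rho$. Let $\Gamma$ be the underlying undirected graph, and let $R_b$ be the union of shortest paths from~$c$ to the vertices of~$A\cap b$. Suppose that $R_b$ and~$R_{b'}$ share a vertex~$y$, where $b'$ has center~$c'$ and radius~$\rho'$. By symmetry, assume $\rho-d(c,y)\ge\rho'-d(c',y)$. The vertex~$y$ lies on a shortest path from~$c'$ to some $a'\in A\cap b'$, so $d(y,a')\le\rho'-d(c',y)$. Hence, $d(c,a')\le\rho$, and $a'$ is a common neighbor. Thus, we have a $t$-representation.
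\end{proof}

The corollary also covers location problems with gradual coverage. Suppose that each client~$c$ pays $g_c(x)\ge0$ when its nearest open facility is at distance~$x$, where $g_c$ is any nonincreasing function, and that we may open $k$ facilities from a given set. Let $x_1<\dots<x_p$ be the distances from~$c$ to the facilities. For each~$i$, create the ball of radius~$x_i$ around~$c$ with weight $g_c(x_i)-g_c(x_{i+1})$, where $g_c(x_{p+1}):=0$. The total payment equals the weight of the balls that contain an open facility. Hence, maximizing it has an EPTAS in the Euclidean plane and in minor-free graphs.

\section{Conclusion}
We gave an EPTAS for \MC{} on all set systems whose incidence graph excludes a fixed induced minor. For disks, this separates the problem from its set cover counterpart, which has a PTAS but no EPTAS unless $\mathrm{FPT}=\mathrm{W[1]}$. The proof shows that a local search algorithm with a mild dependence on the maximum degree is useful even for inputs of unbounded degree, because an approximation algorithm can afford to make the degree polylogarithmic.

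Several questions remain. First, our sets have unit costs. In the budgeted version with arbitrary costs~\cite{KMN99}, one expensive set may have to be exchanged for many cheap ones, so Theorem~\ref{thm:local} does not carry over. We leave this version open. Second, we made no attempt to optimize~$c_H$, and there is a large gap to Proposition~\ref{prop:eth}. Can the running time for disks be reduced to $2^{O(1/\eps)}\cdot n^{O(1)}$? Finally, our condition does not include all instances that satisfy the exchange graph condition of Chaplick et al.~\cite{CDRS18}; set systems in which all sets have size two are an example. It would be interesting to know whether their condition alone implies an EPTAS.

\end{document}
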